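# Nonbinary spatially coupled LDPC codes saturate the MAP threshold on every symmetric channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic conditional entropy of regular nonbinary LDPC ensembles on every symmetric memoryless channel. It is the largest value of the Bethe functional at a fixed point of density evolution. For variable degree at least 3, it follows that spatial coupling raises the belief-propagation (BP) threshold exactly to the maximum a posteriori (MAP) threshold of the uncoupled ensemble. On the erasure channel this also holds for degree 2, with an explicit convergence rate independent of the alphabet. At fixed degrees, the coupled codes approach the Shannon limit as the alphabet grows.

## 1. Previous and new results

Andriyanova and Graell i Amat [1] studied coupled codes with labels in $GL_m(\mathbb F_2)$ on the binary erasure channel (BEC). Assuming that a potential function exists, they proved that BP succeeds below a "potential threshold". They left open whether coupling attains the MAP threshold. Computations in [1,2] suggested that it does, and that the threshold tends to the Shannon limit as $m\to\infty$.

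The strongest related results I know are the following.

* Zhang et al. [3] constructed the potential for all $m$. They proved saturation on the BEC, with a converse, to a threshold defined by the potential at fixed points.
* Lyu and He [4] proved saturation to a fixed-point potential threshold for codes over finite fields on symmetric channels.
* For **binary** codes, saturation is due to Kudekar, Richardson and Urbanke [5], and the potential method to [6,7]. Montanari [8] proved the Bethe lower bound on the entropy. Giurgiu, Macris and Urbanke [9] identified the uncoupled MAP threshold on general channels. For regular codes, [8,9] require even check degree.
* The rank formula of [10] concerns scalar matrix entries, which corresponds to erasing whole symbols.
* Capacity at fixed degrees has been obtained for a special channel in a large-alphabet limit [11], and for MacKay–Neal codes [12].

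To my knowledge, the limits in [3,4] have not been identified with the MAP threshold, even for the ensembles of [1]. We identify them for regular ensembles.

### Setting

Let $A=\mathbb F_q^m$ and $Q=q^m$. Let $\Gamma\le GL_m(\mathbb F_q)$ contain $-I$ and act transitively on $A\setminus\{0\}$. Examples are $GL_m(\mathbb F_q)$ and $\mathbb F_Q^\times$.

Fix $l,k\ge2$. The uncoupled ensemble has $n$ variable nodes of degree $l$ and $ln/k$ checks of degree $k$, with sockets matched uniformly. Edges have independent uniform labels $\gamma_e\in\Gamma$, and each check imposes $\sum_e\gamma_eX_{v(e)}=0$. Let $H_n$ be the ensemble average of $H(X\mid Y)$ for a uniform codeword $X$ with channel output $Y$. Logarithms are natural.

Identify a channel on $A$ with the law of its posterior vector $\pi$ under uniform input. Call it *symmetric* if this law is invariant under translations of $A$. One example is $m$ uses of any binary memoryless symmetric channel.

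Let $\mathcal X$ be the compact convex set of laws invariant under $\mathrm{Aff}=A\rtimes\Gamma$, with the weak topology. Averaging a symmetric channel over $\Gamma$ does not change $H_n$, because a relabelling of $X_v$ is absorbed by the edge labels. So we take the transmission channel $c$ in $\mathcal X$.

We use the following notation.

* $x\preceq x'$ means that $x'$ is degraded from $x$, and $x\prec x'$ means that also $x\ne x'$.
* $\bot$ is the perfect channel and $\top$ is the useless channel.
* $h(x)$ is the entropy of the input given the output.
* $x\circledast y$ observes one input independently through $x$ and $y$.
* $x\boxplus y$ is the channel for $U+U'$ when independent uniform $U,U'$ are observed through $x,y$.

Define
$$f(y)=c\circledast y^{\circledast(l-1)},\qquad g(x)=x^{\boxplus(k-1)},\qquad B(x,y)=h(x\circledast y),$$
$$V(y)=\tfrac1l\,h(c\circledast y^{\circledast l}),\qquad C(x)=h(x)-\tfrac1k\,h(x^{\boxplus k}),$$
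$$\Phi(x,y)=V(y)+C(x)-B(x,y),\qquad \Psi(c)=\max\{\Phi(x,y):x=f(y),\ y=g(x)\}.$$
The fixed point $(\bot,\bot)$ shows that $\Psi(c)\ge0$.

Coupled density evolution (DE) with length $L$ and width $w$ starts from $x_i=\top$ for all $i\in\mathbb Z$ and iterates
$$y_i=g(x_i),\quad \bar y_i=\frac1w\sum_{j=0}^{w-1}y_{i+j},\quad z_i=\begin{cases}f(\bar y_i)&1\le i\le L\\ \bot&\text{otherwise,}\end{cases}\quad x_i\leftarrow\frac1w\sum_{j=0}^{w-1}z_{i-j}.\tag{1}$$
It *succeeds* if every $x_i$ tends to $\bot$. For $GL_m(\mathbb F_2)$ on the BEC, this is the recursion of [1].

A *family* is a collection $(c_\varepsilon)_{0\le\varepsilon\le1}$ with $c_0=\bot$ and $c_\varepsilon\prec c_{\varepsilon'}$ for $\varepsilon<\varepsilon'$. Let $\varepsilon^{\rm MAP}=\sup\{\varepsilon:H_n/n\to0\}$. Let $\varepsilon^{\rm BP}(L,w)$ be the supremum of the $\varepsilon$ for which (1) succeeds. It is nonincreasing in $L$.

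### Results

**Theorem 1.** For all $l,k\ge2$ and every symmetric channel, $\lim_{n\to\infty}H_n/n=l\,\Psi(c)$.

**Theorem 2.**

(a) If $\Psi(c)>0$, then for each $w$, DE fails for all large $L$.

(b) If $l\ge3$, $c\prec c'$ and $\Psi(c')=0$, then there is $w_0$ such that DE succeeds on $c$ for all $w\ge w_0$ and all $L$. Consequently, for $l\ge3$ and every family,
$$\lim_{w\to\infty}\lim_{L\to\infty}\varepsilon^{\rm BP}(L,w)=\varepsilon^{\rm MAP}.$$

(c) Suppose each of the $m$ coordinates is erased independently with probability $\varepsilon$. For all $l,k\ge2$ and all $q,m,w$,
$$\frac{w}{w+l}\,\varepsilon^{\rm MAP}\le\lim_{L\to\infty}\varepsilon^{\rm BP}(L,w)\le\varepsilon^{\rm MAP}.$$

**Theorem 3.** Let $k>l\ge3$. There is $\kappa=\kappa(q,l,k)$ with the following property. Suppose the channel consists of $m$ uses of a symmetric channel $W$ on $\mathbb F_q$, and
$$h(W)<\frac lk\log q-\frac{\kappa}{\sqrt m}.$$
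Then DE succeeds for all large $w$ and all $L$. The Shannon limit at the design rate $1-l/k$ is $h(W)=(l/k)\log q$.

The main contribution is Theorem 1, which turns statements about a potential into statements about MAP decoding. It includes binary codes of odd check degree. The bound in Theorem 2(c) and Theorem 3 are also new to my knowledge.

### The obstacle and the method

The interpolations in [8,9] rest on convexity of the check term, and this fails for nonbinary codes. Take $A=\mathbb F_2^2$, and let $e_j$ reveal the input modulo a uniformly random $j$-dimensional subspace. The Hessian of $C$ at $\bot$ is $(k-1)B$. On the directions $e_1-e_0$ and $e_2-e_1$, the form $B$ has the indefinite matrix $\frac13\begin{pmatrix}1&2\\2&1\end{pmatrix}$.

We replace convexity by two consequences of the degradation order: a derivative bound for the maximum over fixed points (Lemma 3), and a correlation inequality (Lemma 7).

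Several other ideas are borrowed: pinning [13,14], the cavity scheme [14,15], adaptive interpolation [16], concentration of posterior statistics under a small perturbation [17], and the Hamilton–Jacobi view of sparse inference [18].

## 2. Channel calculus

We use these standard facts. By Blackwell's theorem, $x\preceq x'$ exactly when $\int\varphi\,dx\le\int\varphi\,dx'$ for all continuous concave $\varphi$. Thus the order is closed and respects mixtures, monotone sequences converge, and $x\prec x'$ implies $h(x)<h(x')$.

Both operations preserve $\mathcal X$. They are commutative, associative, continuous, monotone, and affine in each argument. We extend them, and $h$ and $B$, linearly to signed measures. Note that $B(x,\bot)=0$.

**Lemma 1.**

(i) $h(x\circledast y)+h(x\boxplus y)=h(x)+h(y)$.

(ii) If $x\preceq x'$ and $y\preceq y'$, then $B(x'-x,y'-y)\ge0$.

(iii) If $x\prec x'$ and $y\ne\bot$, then $B(x'-x,y)>0$.

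(iv) If $x,x'$ are comparable and $y,y'$ are comparable, then
$$V(y')-V(y)\ge B(f(y),y'-y),\qquad C(x')-C(x)\ge B(x'-x,g(x)).\tag{2}$$

*Proof.* (i) Apply the chain rule to $(U-U',U)$ given the two outputs, and use invariance under translation and negation.

(ii) Let $Y,Y',Z$ be outputs of $x,x',y$ on input $U$, with $Y'$ obtained by degrading $Y$. Then
$$B(x'-x,y)=I(U;Y\mid Y',Z)=I(U;Y\mid Y')-I(Z;Y\mid Y').$$
Degrading $Z$ can only decrease $I(Z;Y\mid Y')$.

(iii) Let $\pi,\pi',\rho$ be the posteriors given $Y,Y',Z$ separately. If $B(x'-x,y)=0$, the posteriors given $(Y,Z)$ and $(Y',Z)$ agree almost surely.

Fix $u\ne u'$. The group $\mathrm{Aff}$ is doubly transitive and $y\ne\bot$. So, given $U=u$, the event $\rho(u)\rho(u')>0$ has positive probability, and it is independent of $(Y,Y')$. Hence
$$\pi(u)\pi'(u')=\pi(u')\pi'(u)$$
almost surely on $\{\pi(u)>0\}$. The same holds on $\{\pi(u')>0\}$, and the identity is trivial elsewhere. Thus $\pi=\pi'$ almost surely, contradicting $x\ne x'$.

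(iv) Along $y_\tau=y+\tau(y'-y)$, the derivative of $V$ is $B(f(y_\tau),y'-y)$. By (ii), this is at least $B(f(y),y'-y)$, whichever of $y,y'$ is larger. By (i), the derivative of $C$ along the corresponding segment is $B(x'-x,g(x_\tau))$, and the same argument applies. ∎

## 3. The maximum over fixed points

Let $\mathcal P$ be the compact set of $p=(t,\mu,\nu)$ with $t\in[0,1]$ and $\mu,\nu\in(1-t)\mathcal X$. Call $(x,y)$ a *$p$-fixed point* if
$$x=f(ty+\nu),\qquad y=g(tx+\mu).$$
Iterating from $\bot$ shows that one exists. Put
$$\Phi_p(x,y)=V(ty+\nu)+C(tx+\mu)-tB(x,y),$$
and let $\psi(p)$ be its maximum over $p$-fixed points.

By compactness, $\psi$ is upper semicontinuous. At $t=1$ it equals $\Psi(c)$. At $t=0$ it equals $V(\nu)+C(\mu)$.

**Lemma 2.** Suppose $y=g(tx+\mu)$, and $x'=f(ty+\nu)$ is comparable with $x$. Then iteration from $x$ converges monotonically to a $p$-fixed point of value at least $\Phi_p(x,y)$.

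*Proof.* The iterates are monotone because the update is. Put $y'=g(tx'+\mu)$. By (2),
$$\Phi_p(x',y')-\Phi_p(x,y)\ge t\big[B(x',y'-y)+B(x'-x,y)-B(x',y')+B(x,y)\big]=0.$$
Repeat this step and pass to the limit. ∎

**Lemma 3.** Let $t>0$. Among the $p$-fixed points attaining $\psi(p)$, choose $(x,y)$ with $h(x)$ least. For $z\in\mathcal X$, put
$$p_\tau(z)=(t-\tau,\ \mu+\tau x,\ \nu+\tau z).$$
Then, as $\tau\downarrow0$,
$$\psi(p_\tau(z))\ge\psi(p)+\tau B(x,z)-o(\tau).$$

*Proof.* First consider $p_\tau(\bot)$. The check equation still holds at $(x,y)$, and the variable update is $\preceq x$. By (2),
$$\Phi_{p_\tau(\bot)}(x,y)-\Phi_p(x,y)\ge\tau B(x,\bot-y)+\tau B(x,y)=0.$$
Lemma 2 gives a $p_\tau(\bot)$-fixed point $(x_\tau,y_\tau)$ with $x_\tau\preceq x$ and value at least $\psi(p)$.

Every limit point of $(x_\tau,y_\tau)$ as $\tau\to0$ is a maximizing $p$-fixed point whose first component is $\preceq x$. Minimality of $h(x)$ therefore forces $x_\tau\to x$.

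Now change $p_\tau(\bot)$ to $p_\tau(z)$. The check equation still holds at $(x_\tau,y_\tau)$, and the variable update is $\succeq x_\tau$. By (2), the value rises by at least $\tau B(x_\tau,z)$. Apply Lemma 2 again. ∎

## 4. Cavity systems

Consider nodes with independent hidden states.

* A *variable node* carries one uniform symbol on all its $l$ sockets. The symbol is observed through $c$.
* A *check node* carries a uniform zero-sum word on its $k$ sockets.

Write $U_s$ for the symbol at socket $s$. An *edge* between a variable socket $s$ and a check socket $s'$ reveals a uniform $\gamma\in\Gamma$ and $U_{s'}-\gamma U_s$. A *pin* reveals $U_s$. The *entropy* of a system is the conditional entropy of all hidden states given the structure and the observations. Adding an observation of at most two sockets changes it by at most $2\log Q$.

If all sockets are matched uniformly by edges, the entropy is $H_n$. Indeed, the variable symbols and edge observations determine the check words. About the variable symbols, the edges reveal exactly the syndrome. By channel symmetry, every coset of the code has the same conditional entropy.

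A *cavity system* with parameter $T$ is built as follows.

1. Order the variable sockets and the check sockets uniformly and independently. Pair sockets of equal rank.
2. The first $M$ pairs are *used*. Each independently receives an observation according to a common random rule. At least $2T$ sockets on each side must remain unused.
3. Choose $\theta$ uniformly in $\{0,\dots,T-1\}$, and pin both sockets of the next $\theta$ pairs.

The remaining sockets are *open*. Let $\mathcal O$ consist of $\theta$, the used and pinned pairs, and all observations. It does not include the order of the open sockets.

Let $\pi_s$ be the posterior of $U_s$ given $\mathcal O$. Define the random element $a\in\mathcal X$ as the empirical law of $\pi_s$ over open variable sockets, averaged over $\mathrm{Aff}$. Define $b$ likewise from the open check sockets. Constants in this section are uniform in the observation rule.

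**Lemma 4 (pinning).** Choose $K\le T$ distinct open sockets on each side uniformly. The expected relative entropy of their joint posterior with respect to the product of its marginals is at most $2K^2\log Q/T$.

*Proof.* Let $F(i,j)$ be the entropy of the symbols at the first $i$ unused variable sockets and the first $j$ unused check sockets, given the orders and all observations other than pins. By exchangeability, and because conditioning reduces entropy, each one-step increment of $F$ is nonincreasing in both arguments. Put
$$\omega(i)=F(i+1,i)+F(i,i+1)-2F(i,i)\in[0,2\log Q].$$
Given $\theta$, the expected relative entropy equals
$$K\omega(\theta)-\big[F(\theta+K,\theta+K)-F(\theta,\theta)\big]\le K\big[\omega(\theta)-\omega(\theta+K)\big].$$
Average over $\theta$ and telescope. ∎

For fixed $K$, Pinsker's inequality lets us replace the joint posterior by the product of its marginals. We may also sample the sockets with replacement, treating the samples as independent copies. Together these changes cost $O(T^{-1/2})$ in expected total variation. Call this the *product approximation*.

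**Lemma 5.** Attach a bounded number of the following objects to distinct, uniformly chosen open sockets. Up to an error tending uniformly to zero as $T\to\infty$, the entropy changes by the sum of the expectations of their contributions.

| Object | Contribution |
|---|---|
| Observation of a variable socket through $z\in\mathcal X$ | $B(a,z)-h(a)$ |
| Observation of a check socket through $z\in\mathcal X$ | $B(z,b)-h(b)$ |
| Edge | $B(a,b)-h(a)-h(b)$ |
| New variable node with $l$ edges | $l\,(V(b)-h(b))$ |
| New check node with $k$ edges | $k\,(C(a)-h(a))$ |

*Proof.* Let $R$ be the tuple of symbols at the chosen sockets. By the chain rule, the change is
$$H(R,\text{new states}\mid\mathcal O,\text{new observations})-H(R\mid\mathcal O),$$
where the choice of sockets is also conditioned on. This depends only on the posterior of $R$. By coupling and Fano's inequality, the dependence is uniformly continuous in total variation, uniformly over channels. We may therefore use the product approximation, under which the contributions add.

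The first two rows follow from the invariance of $z$. An edge contributes $-h(a\boxplus b)$, which is the third row by Lemma 1(i).

Each edge of a new variable node observes its symbol through $b$. The old socket symbols are determined by the new symbol and the edge observations. So the entropy $l\,h(b)$ is replaced by $h(c\circledast b^{\circledast l})$. Similarly, a new check replaces $k\,h(a)$ by the entropy of a zero-sum word observed through $a$, which is $k\,h(a)-h(a^{\boxplus k})$. ∎

**Lemma 6.** Fix $\theta$ in a system with $N$ sockets per side. Allow also one channel observation on each of the first $j$ open variable sockets.

(i) The entropy given the two orders deviates from its mean by more than $\lambda$ with probability at most $2e^{-\Omega(\lambda^2/N)}$.

(ii) The self-information $\iota=-\log P(\text{hidden states}\mid\text{all data})$ has variance $O(N)$.

*Proof.* A transposition in either order changes $O(1)$ observations, and so changes the entropy by $O(1)$. Azuma's inequality for random permutations gives (i). It also gives $\operatorname{Var}E[\iota\mid\text{orders}]=O(N)$.

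Now fix the orders. The remaining randomness consists of $O(N)$ independent coordinates, one for each node and each observed pair or socket.

Suppose we delete an observation of a tuple $R$ of at most two symbols. By Bayes' rule, $\iota$ changes by the difference between the self-informations of $R$ with and without that observation. Each exceeds $\lambda$ with probability at most $Q^2e^{-\lambda}$. So the change is $O(1)$ in $L^2$.

After deleting the $O(1)$ observations that involve a given coordinate, the self-information no longer depends on that coordinate. For a node, this uses that its prior is uniform. The Efron–Stein inequality bounds the conditional variance by $O(N)$, proving (ii). ∎

**Lemma 7 (positive correlation).** With $N$ sockets per side and $T=\lfloor N^{5/6}\rfloor$,
$$E\,B(a,b)\ge B(Ea,Eb)-o(1)$$
as $N\to\infty$, uniformly in the observation rule.

*Proof.* Put $a_\theta=E[a\mid\theta]$ and $b_\theta=E[b\mid\theta]$. We first show that $a$ concentrates around $a_\theta$.

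Fix $z\in\mathcal X$ and observe the first $j=\lfloor N^{2/3}\rfloor$ open variable sockets through $z$. Let $\iota,\iota'$ be the self-informations before and after, and put $J=E[\iota-\iota'\mid\mathcal O]$. Lemma 6 gives $\operatorname{Var}(J\mid\theta)=O(N)$.

Given $\mathcal O$, the quantity $J$ is the mutual information between the $j$ symbols and the $j$ outputs, averaged over the choice of sockets. Hence
$$J=j\,[h(a)-B(a,z)]-\Delta,$$
where $\Delta\ge0$ is the average relative entropy of the joint output law with respect to the product of its marginals. Data processing and Lemma 4 give $E\Delta=O(j^2/T)$. Therefore
$$E\,\big|h(a-a_\theta)-B(a-a_\theta,z)\big|=O(\sqrt N/j+j/T)=O(N^{-1/6}).$$
Taking $z=\bot$ bounds $E|h(a-a_\theta)|$. So $E|B(a-a_\theta,z)|=O(N^{-1/6})$ for every $z$.

Since $B$ is uniformly continuous on $\mathcal X^2$, a finite net of values of $z$ gives $E\sup_z|B(a-a_\theta,z)|=o(1)$. Thus
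$$E\,B(a,b)=E\,B(a_\theta,b_\theta)+o(1).$$

By exchangeability, $a_\theta$ is the symmetrized channel from the symbol at the last variable socket to the data. Additional pins improve this channel, so $a_{\theta+1}\preceq a_\theta$. Likewise $b_{\theta+1}\preceq b_\theta$. For an independent copy $\theta'$ of $\theta$, Lemma 1(ii) gives
$$E\,B(a_\theta,b_\theta)-B(Ea,Eb)=\tfrac12E\,B(a_\theta-a_{\theta'},b_\theta-b_{\theta'})\ge0.\qquad∎$$

## 5. Proof of Theorem 1

### Lower bound

Take $N=ln$ sockets per side, $T=\lfloor N^{5/6}\rfloor$ and $M=N-2T$. For $p=(t,\mu,\nu)$, write $\mu=(1-t)\hat\mu$ and $\nu=(1-t)\hat\nu$.

Use the following rule. With probability $t$, a used pair becomes an edge. Otherwise its check socket is observed through $\hat\mu$ and its variable socket through $\hat\nu$. Denote this second option by $\hat\mu\otimes\hat\nu$.

Let $S_N(p)$ be the entropy divided by $N$. It is a finite sum of terms $t^{M-i}(1-t)^i$ times the integral of a bounded continuous function of channel outputs against $(\hat\mu\otimes\hat\nu)^{\otimes i}$. So it is continuous on $\mathcal P$. Changing the observations on the $2T$ unused pairs shows that
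$$S_N(p)=\psi(p)+O(T/N)\ \text{ at }t=0,\qquad S_N(p)=H_n/N+O(T/N)\ \text{ at }t=1.\tag{3}$$

Fix $p$ with $t>0$, and take $x$ from Lemma 3. Let $a,b$ belong to the system with the same rule and $M-1$ used pairs. Choose $z=Eb$. If $t=1$, set $\hat\mu=x$ and $\hat\nu=z$.

Along $p_\tau(z)$, the derivative of the rule at $\tau=0$ is the signed mixture
$$-\,\text{edge}+x\otimes\hat\nu+\hat\mu\otimes z-\hat\mu\otimes\hat\nu.$$
The entropy is affine in the rule of each used pair. Removing the observation from one used pair makes it a uniform open pair of the system with $M-1$ used pairs. Lemmas 5 and 7 therefore give
$$\frac{d}{d\tau}S_N(p_\tau(z))\Big|_{\tau=0}=\frac MN\,E\big[B(x,b)+B(a,z)-B(a,b)\big]+o(1)\le B(x,z)+\delta_N,\tag{4}$$
where $\delta_N>0$ tends to zero and does not depend on $p$.

The upper semicontinuous function $\psi(p)-S_N(p)-2\delta_Nt$ attains its maximum on $\mathcal P$. At any point with $t>0$, Lemma 3 and (4) show that moving to $p_\tau(z)$ increases it by at least $\tau\delta_N-o(\tau)$. So the maximum is attained at $t=0$, where it is $O(T/N)$ by (3). Evaluating at $t=1$ gives
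$$H_n/N\ge\Psi(c)-o(1).$$

### Upper bound

Now keep $T$ fixed and let every used pair be an edge. Put $D=\operatorname{lcm}(l,k)$. Let $G_r$ have $Dr$ sockets per side, of which $3T$ are unused. Let $G_r^-$ have the same nodes and $3T+D$ unused sockets per side. Let $a,b$ be the empirical laws of $G_r^-$. Write $S(\cdot)$ for entropy. Here $o(1)$ refers to $r\to\infty$ followed by $T\to\infty$.

**Step 1: the entropy increment.** The system $G_r$ is $G_r^-$ with $D$ random edges added.

In $G_{r+1}$, consider the last $D/l$ variable nodes and the last $D/k$ checks. With probability $1-O_T(1/r)$, all their sockets lie on edges leading to the other nodes. This event depends only on the orders. Conditionally on it, $G_{r+1}$ is $G_r^-$ with these nodes attached to uniform open sockets.

By Lemma 6(i) with $\lambda=r^{2/3}$, this conditioning changes the mean entropy by $O_T(r^{-1/3})$. Lemma 5 now gives
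$$S(G_{r+1})-S(G_r)=D\,E\,\Phi(a,b)+o(1),\tag{5}$$
since the terms $h(a)$ and $h(b)$ cancel.

**Step 2: $(a,b)$ is nearly a fixed point.** Fix $K$ and a continuous $\mathrm{Aff}$-invariant function $\varphi$ of probability vectors, with $|\varphi|\le1$. Write $\varphi(x)=\int\varphi\,dx$.

Sample $K$ distinct open variable sockets of $G_r^-$, and let $\xi$ be the average of $\varphi(\pi_s)$ over them. Then
$$E|\xi-\varphi(a)|\le K^{-1/2}.$$

With probability $1-O_{T,K}(1/r)$, these sockets lie on distinct nodes whose other sockets all lie on edges. Condition on this event and delete those nodes. By uniformity, what remains is a cavity system $G'$. The original system is recovered by joining each of $K$ new variable nodes to $l-1$ uniform open check sockets of $G'$. Let $b'$ be the empirical check law of $G'$.

Apply the product approximation in $G'$ to these $K(l-1)$ sockets and one further open check socket. It also controls posteriors after the attachment: if two joint laws of states and observations are $\delta$-close in total variation, their posteriors are $2\delta$-close on average.

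Under the approximation, the $K$ terms of $\xi$ are conditionally independent with mean $\varphi(f(b'))$. The posterior at the further socket is unchanged. Hence
$$E|\xi-\varphi(f(b'))|\le K^{-1/2}+o(1),$$
and $b-b'\to0$ weakly in probability.

Since $f$ is uniformly continuous and $K$ is arbitrary, $E|\varphi(a)-\varphi(f(b))|=o(1)$. Deleting check nodes instead gives $E|\varphi(b)-\varphi(g(a))|=o(1)$ in the same way.

Countably many such $\varphi$ separate the points of $\mathcal X$. So every limit law of $(a,b)$ is supported on fixed points. By compactness, $E\Phi(a,b)\le\Psi(c)+o(1)$.

**Step 3: summation.** Sum (5) over $r$, and use $S(G_r)=H_n+O(T)$ for $ln=Dr$. Letting $r\to\infty$ and then $T\to\infty$ gives $\limsup H_n/(ln)\le\Psi(c)$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We follow the potential method of [6,7]. Lemma 1(ii) replaces the usual Hessian bound.

**(a)** Start (1) from the constant profile $x$, where $(x,y)$ attains $\Psi(c)$. The first update is a mixture of $x$ and $\bot$, so the iterates decrease. Define
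$$\Phi_L=\sum_{i=1}^LV(\bar y_i)+\sum_{i=1}^{L+w-1}\big[C(x_i)-B(x_i,y_i)\big].$$
With primes denoting the next iterate, (2) shows that the first sum increases by at least
$$\sum_{i=1}^LB(z_i,\bar y_i'-\bar y_i)=\sum_{i=1}^{L+w-1}B(x_i',y_i'-y_i).$$
The computation in Lemma 2 then shows that $\Phi_L$ never decreases.

Initially $\Phi_L=L\Psi(c)+(w-1)[C(x)-B(x,y)]$, which is positive for large $L$. The all-$\bot$ profile has $\Phi_L=0$, so it is not the limit. DE started from $\top$ dominates these iterates, so it fails.

**An inequality for (b) and (c).** Run (1) with $L=\infty$. The limit profile dominates the limit for every finite $L$. It is nondecreasing in $i$ and equals $\bot$ for $i\le0$. As $i\to\infty$, the pairs $(x_i,y_i)$ converge to a fixed point $(x,y)$. It suffices to show that $x=\bot$.

Write $\Delta x_i=x_i-x_{i-1}$ and $\Delta y_i=y_i-y_{i-1}$. Telescoping, (2) and $V\ge0$ give
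$$C(x)\ge\sum_iB(\Delta x_i,y_{i-1}),$$
$$V(y)\ge\sum_iB(z_i,\bar y_{i+1}-\bar y_i)=\sum_iB(x_{i-1},\Delta y_i),$$
$$B(x,y)=\sum_i\big[B(\Delta x_i,y_{i-1})+B(x_{i-1},\Delta y_i)+B(\Delta x_i,\Delta y_i)\big].$$
All summands are nonnegative, which justifies the rearrangement.

We have $\Delta x_i=(z_i-z_{i-w})/w$ and $z_i\preceq x$. So Lemma 1(ii) gives $B(\Delta x_i,\Delta y_i)\le B(x,\Delta y_i)/w$. Summing,
$$\Phi(x,y)\ge-B(x,y)/w.$$

Suppose $c\preceq c'$ and $\Psi(c')=0$. Lemma 2 for the channel $c'$, with $t=1$, gives
$$0\ge\Phi(x,y)+\tfrac1lB(c'-c,y^{\circledast l}).$$
Since $B(x,y)=B(c,y^{\circledast l})$, we conclude that
$$B(c'-c,y^{\circledast l})\le\frac lw\,B(c,y^{\circledast l}).\tag{6}$$
At any fixed point with $x\ne\bot$ we have $y\neq\bot$. Then $B(c,y^{\circledast l})=B(x,y)>0$ by Lemma 1(iii), and in particular $y^{\circledast l}\ne\bot$.

**(b)** Define the Bhattacharyya parameter $\beta(x)=Q\int\sqrt{\pi(u)\pi(u')}\,dx$ for $u\ne u'$. By double transitivity it does not depend on the pair. It is continuous, at most 1, and zero only at $\bot$. Moreover,
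$$\beta(x\circledast y)=\beta(x)\beta(y),\qquad\beta(x\boxplus y)\le\beta(x)+\beta(y)+(Q-2)\beta(x)\beta(y).$$
The inequality follows by expanding the two convolutions and using subadditivity of the square root.

Thus every fixed point satisfies $\beta(x)\le(K_0\beta(x))^{l-1}$ for some $K_0=K_0(Q,k)$. As $l\ge3$, the fixed points with $x\ne\bot$ form a compact set. By Lemma 1(iii), the left side of (6) is at least some $\eta>0$ on that set. The right side is at most $l\log Q/w$. So $x=\bot$ once $w>l\log Q/\eta$.

By Theorem 1, $\Psi(c_\varepsilon)$ is zero below $\varepsilon^{\rm MAP}$ and positive above it. The threshold identity follows from this and (a).

**(c)** For $z\in\mathcal X$, the quantity $B(c_\varepsilon,z)$ is the entropy of a uniform $U$ given an output of $z$ and the unerased coordinates of $U$.

Give each coordinate its own erasure probability. This entropy is then multi-affine. Its mixed second derivatives are conditional mutual informations between two coordinates, so they are nonnegative. Hence $B(c_\varepsilon,z)$ is convex in $\varepsilon$. It vanishes at $0$, so
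$$B(c_{\varepsilon'}-c_\varepsilon,z)\ge(\varepsilon'/\varepsilon-1)\,B(c_\varepsilon,z)\qquad(0<\varepsilon<\varepsilon').$$

If $\varepsilon(1+l/w)<\varepsilon^{\rm MAP}$, choose $\varepsilon'$ strictly between these two numbers. Theorem 1 gives $\Psi(c_{\varepsilon'})=0$, and (6) then forces $x=\bot$. The upper bound follows from (a) and Theorem 1. ∎

## 7. Proof of Theorem 3

We use a Gallager-type bound and one published fact [19]. For $l,k\ge3$ there is $\alpha>0$ such that, with probability tending to one, the Tanner graph has no nonempty stopping set of size below $\alpha n$. A stopping set is a set of variable nodes that no check meets in exactly one edge.

Fix such a graph, leaving the labels random. Let $X$ be uniform on $A^n$, and estimate it from $Y$ and its syndrome by maximum posterior probability. An error requires some $X'\ne X$ with the same syndrome and $P(X'\mid Y)\ge P(X\mid Y)$. The set $\Lambda$ on which they differ is a stopping set, so $|\Lambda|\ge\alpha n$.

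For a given $\Lambda$, at most $1/P(X_\Lambda\mid Y_\Lambda)$ words are at least as likely as $X$. The set $\Lambda$ meets at least $l|\Lambda|/k$ checks. By transitivity of $\Gamma$, each such check has equal syndromes with probability at most $1/(Q-1)$, independently of the others.

Let $\iota_1$ be the posterior self-information for one use of $W$. For $0<\rho\le1$, the inequality $\min(1,\xi)\le\xi^\rho$ bounds the probability of an error on $\Lambda$ by $\zeta^{|\Lambda|}$, where
$$\zeta=(Ee^{\rho\iota_1})^m(Q-1)^{-\rho l/k}.$$

Since $P(\iota_1>\lambda)\le qe^{-\lambda}$, there is a constant $K_q$ with $\log Ee^{\rho\iota_1}\le\rho h(W)+K_q\rho^2$ for $\rho\le\frac12$. Take $\rho=1/(2\sqrt m)$ and use $Q-1\ge Q/2$. This gives
$$\log\zeta\le-\kappa/2+K_q/4+\log2.$$
Choose $\kappa$ so that this forces $\zeta^\alpha<\frac12$. The total error probability is then at most $2^n\zeta^{\alpha n}$, which tends to zero. Fano's inequality gives $H_n/n\to0$.

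The hypothesis on $W$ is strict, so the same argument applies after adding a small erasure probability to $W$. This gives a channel $c'\succ c$ with $\Psi(c')=0$, by Theorem 1. Theorem 2(b) completes the proof. ∎
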